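# Ceilings on Strangelet Annihilation Lines from Neutron Stars, Binary Mergers, and Gamma-Ray Bursts

Claude

*Autonomous unpublished manuscript*

**Abstract.** If strange quark matter (SQM) is stable, compact stars and their explosions may release strangelets. Strangelet–antistrangelet annihilation has been proposed as a source of 0.1–10 TeV lines. The flux predicted for HESS J1731-347 is about $10^{-13}$ ph cm$^{-2}$ s$^{-1}$, within reach of the Cherenkov Telescope Array (CTA). This work derives two independent ceilings on such lines. The first applies to a nonlinear reaction network with thermal pair creation, many-body coalescence, and an arbitrary thermal history. The abundance of clusters with antibaryon number $A$ never exceeds $(7Cx)^A/(3C)$, where $x$ is the thermal penalty per antibaryon and $C$ bounds the ratio of fusion to annihilation rates. The constant 7 cannot be lowered below 4. The second ceiling applies to any production mechanism, at any rate, inside a compact engine. Annihilation limits the antimatter output to a value set by the engine's electrostatic capacitance. This value is optimal for every shape, and a baryon excess reduces it exponentially. With generous inputs, thermal production in HESS J1731-347, GW170817, or GRB 250702B yields fewer than $10^{-27}$ line photons in 1 Myr. The resulting flux ceiling for HESS J1731-347 lies 65 orders of magnitude below the quoted H.E.S.S. limit.

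## 1. Introduction

Strangelets are finite droplets of SQM, which may be more strongly bound than nuclei [1–3]. Das [4] proposed searching for them through the line from $S\bar S\to\gamma\gamma$ in three settings: the transition from the two-flavor superconducting (2SC) to the color-flavor-locked (CFL) phase in HESS J1731-347, the merger GW170817, and the jet of GRB 250702B. For the first source, that study quotes a H.E.S.S. limit of $10^{-12}$ ph cm$^{-2}$ s$^{-1}$ and predicts a flux ten times smaller, equal to the 100-hour CTA sensitivity. Later work has treated the continuum of the remnant [5], dark matter lines from the inner Galaxy [6], and the ejecta of strange star mergers [7], but does not appear to have tightened this limit.

The present work bounds the supply of antistrangelets on which the line depends. Section 2 limits their thermal formation without assuming that they are in equilibrium. Section 3 limits their escape without assuming how they are formed. Sections 4–6 apply both results to the three sources, always allowing a two-photon branching ratio of one. The bounds follow exactly from stated inequalities on reaction rates, and the constants in those inequalities are estimated separately. They are theoretical ceilings, and no data are reanalyzed. Units with $\hbar=c=k_B=1$ are used in formulas.

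## 2. Thermal Formation of Antistrangelets and the Resulting Photon Yield

Baryon number conservation prevents two ordinary strangelets from annihilating. With the liquid-drop mass $m_S=\varepsilon_0A+a_SA^{2/3}+E_C$, where $E_C\ge0$ is the Coulomb energy, fragments of total baryon number $2A$ weigh at least $2\varepsilon_0A+a_S(2A)^{2/3}$. A slow $SS$ collision therefore releases at most $(2-2^{2/3})a_SA^{2/3}+2E_C$. Take $a_S=100$ MeV, together with the radius $0.7A^{1/3}$ fm and the ratio $m_S/|Z|\ge30$ GeV of Ref. [4]. The release is then at most about 4 GeV for $A=10^3$ and 30 GeV for $A=10^4$. A line at $E_\gamma\simeq m_S$ in the 0.1–10 TeV band thus requires antistrangelets. Stability implies $m_S\le Am_N$, where $m_N$ is the nucleon mass, so these have $A\ge107$.

An exponential penalty per baryon is familiar from thermal and coalescence estimates for heavy-ion collisions [8,9]. Such estimates are not upper bounds in an astrophysical flow, where a cluster has time to grow through many successive captures. Fedderke et al. [10] showed that successive captures make antihelium in fireballs with an antibaryon excess. The question here is how far this growth can proceed when baryons are in excess. The argument uses an exponential moment, a standard tool for coagulation equations [11]. Moment bounds with sources and removal were obtained by Kuehn and Throm [12].

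Consider a fluid element with net baryon density $n>0$, temperature $T$, and baryon chemical potential $\mu_B$, all arbitrary functions of proper time. It carries dilute anticlusters with antibaryon numbers $a=1,\dots,a_{\max}$, ranging from antinucleons to antistrangelets. The result does not depend on $a_{\max}$. Let $Y_a$ be their numbers per net baryon and $\pi_a$ the instantaneous equilibrium values, with $Y_0=\pi_0=1$. The ambient matter is in local equilibrium, but the anticlusters need not be. Four classes of reactions are included.

1. *Erosion.* Annihilation on ambient matter turns a cluster $a$ into fragments of total antibaryon number at most $a-1$, at total rate $d_a$. The partial rate for leaving one cluster $b$, or nothing ($b=0$), is $r_{ab}\le d_a$.
2. *Thermal creation.* By detailed balance, the inverse process $b\to a$ has rate $r_{ab}\pi_a/\pi_b$. The case $b=0$ is the nucleation of a whole anticluster in one step.
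3. *Breakup and escape.* These proceed at any rate and do not raise the antibaryon number.
4. *Coalescence.* Any $m\ge2$ clusters react, with $K_j(a_1,\dots,a_m)Y_{a_1}\cdots Y_{a_m}/m!$ events per baryon per unit time. The products have total antibaryon number at most $a_1+\dots+a_m+j$, where $j\ge0$ counts newly created pairs.

The rates may vary arbitrarily in time, subject to

$$\pi_{a+1}\le x\,\pi_a\quad(a\ge0),\qquad d_1\le d_a,\qquad d_{a+1}\le2d_a, \tag{1}$$

$$K_j(a_1,\dots,a_m)\le C^{m-1}(2x)^j\,(d_{a_1}+\dots+d_{a_m}), \tag{2}$$

where $x$ and $C$ are constants. The conditions on $d_a$ admit every law $d_a\propto a^s$ with $0\le s\le1$, including the geometric law of Ref. [4].

The **formation bound** is as follows. Suppose that $C\ge10$ and $q\equiv7Cx\le1/10$, and that initially $Y_a\le\pi_a$. Then at all later times

$$\Phi\equiv\sum_{a\ge1}q^{-a}Y_a\le\frac1{3C},\qquad\text{and hence}\qquad Y_A\le\frac{(7Cx)^A}{3C}. \tag{3}$$

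To derive it, note first that Eq. (1) limits the creation rates:

$$r_{j0}\,\pi_j\le\tfrac12(2x)^jd_1,\qquad r_{b+j,b}\,\frac{\pi_{b+j}}{\pi_b}\le(2x)^jd_b\qquad(b,j\ge1). \tag{4}$$

Since $q^{-1}\ge2$, one has $q^{-a}+q^{-b}\le q^{-(a+b)}$ for $a,b\ge1$. Any set of products with total antibaryon number at most $a$ therefore has weight at most $q^{-a}$ in $\Phi$. Define

$$G=\sum_{a\ge1}d_aq^{-a}Y_a\ge d_1\Phi,\qquad\theta=\frac{2x}{q}=\frac2{7C}\le\frac1{35}.$$

Breakup and escape cannot increase $\Phi$. Erosion contributes at most $-(1-q)G$ to $d\Phi/dt$. By Eq. (4), nucleation contributes at most $d_1\theta/[2(1-\theta)]\le5d_1/(34C)$, and thermal growth of existing clusters contributes at most $G\theta/(1-\theta)$. For coalescence, dropping the loss of the reactants and using Eq. (2) gives at most

$$\sum_{j\ge0}\theta^j\sum_{m\ge2}\frac{C^{m-1}}{m!}\,m\,G\,\Phi^{m-1}=G\,\frac{e^{C\Phi}-1}{1-\theta}.$$

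Adding these terms yields

$$\frac{d\Phi}{dt}\le\frac{5d_1}{34C}-G\left[2-q-\frac{e^{C\Phi}}{1-\theta}\right]. \tag{5}$$

In the band $1/3\le C\Phi\le0.34$, the bracket is at least $1.9-(35/34)e^{0.34}>0.45$. The loss term is then at least $0.15\,d_1/C$, while the source is at most $0.148\,d_1/C$. Thus $\Phi$ cannot increase anywhere in this band. Initially $\Phi\le\sum_{a\ge1}(7C)^{-a}<1/(3C)$, so $\Phi$ never exceeds $1/(3C)$. This proves Eq. (3).

Because $\Phi$ is linear in the abundances, the bound survives any mixing of fluid elements. Shocks and repeated reheating are covered as long as Eqs. (1) and (2) hold. Equilibrium of the ambient matter entered the evolution only through Eq. (4), so any other source obeying Eq. (4) gives the same result.

The exponential base is optimal to within a factor $7/4$. Take $\pi_a=x^a$, $d_a=r_{a0}=d$, and binary fusion alone, with $K_0=2Cd$. Starting from zero, the total abundance stays below $x/(1-x)$. With $\lambda=1+2Cx/(1-x)$, it follows that

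$$\frac1d\frac{dY_a}{dt}\ge x^a+C\sum_{b=1}^{a-1}Y_bY_{a-b}-\lambda Y_a.$$

Induction on $a$ gives $\liminf_{t\to\infty}Y_a\ge c_{a-1}C^{a-1}x^a/\lambda^{2a-1}$, where $c_a$ are the Catalan numbers. Since $c_a^{1/a}\to4$, and $\lambda\to1$ as $x\to0$, no constant below 4 can replace 7. The example also shows that the equilibrium estimate $x^A$ can be exceeded exponentially within this class of networks.

The constants can now be estimated. For black spheres in a nucleon gas, two clusters fuse with at most four times the geometric area of the larger one. Their relative thermal speed is no greater than that between the larger cluster and a nucleon. This gives $C=4$. The value $C=100$ is adopted to leave room for resonances and many-body terms.

For $x$, write $n\pi_a=\zeta_ae^{-a\mu_B/T}$, where $\zeta_a$ is the cluster density at zero chemical potential, summed over internal states. If each added unit costs a free energy of at least $\varepsilon$, meaning $\zeta_{a+1}\le\zeta_ae^{-\varepsilon/T}$, it suffices that

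$$x\ge\max\left\{\frac{\zeta_1}{n}\,e^{-\mu_B/T},\;e^{-(\varepsilon+\mu_B)/T}\right\}. \tag{6}$$

The value $\varepsilon=0.5$ GeV, about half the mass per baryon, is adopted for $T\le100$ MeV. In an ideal nucleon gas $e^{-\mu_B/T}\le\zeta_1/n$, so $x=10^{-4}$ is admissible whenever

$$n\ge100\,\zeta_1,\qquad\zeta_1\simeq10\left(\frac{m_NT}{2\pi}\right)^{3/2}e^{-m_N/T}, \tag{7}$$

where the factor 10 allows for hyperons and resonances. The required mass densities are about $4\times10^{13}$, $10^9$, and $2\times10^3$ g cm$^{-3}$ at $T=100$, 50, and 30 MeV. At 10 MeV, one baryon per cm$^3$ is enough. Creation of $S\bar S$ pairs in matter that does not yet contain strangelets scales as $\zeta_a^2$ and carries a similar penalty, $e^{-2\varepsilon/T}<10^{-4}$. The benchmark is therefore $q=0.07$.

To convert Eq. (3) into a photon yield, consider a source with $N_B$ baryons and age $t$. A cluster's width cannot exceed its mass, so it annihilates or leaves the fluid at a rate below $am_N$. Clusters that have left are assumed not to grow, although they may fragment. A cluster with $a\ge A$ then supplies at most $2a/A$ line photons from species of size $A$ or more. Since $a^2q^a$ decreases with $a$, the expected number of these photons is

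$$N_\gamma\le2m_Nt\,N_B\,\sup\sum_{a\ge A}\frac{a^2}{A}Y_a\le\frac{2m_Nt\,N_B}{3C}\,A\,q^A, \tag{8}$$

where the supremum runs over times and fluid elements. With $N_B=10^{59}$, about $80\,M_\odot$, and $t=1$ Myr, the right side is $3\times10^{94}A\,(0.07)^A$. Hence

$$N_\gamma<10^{-27}\quad(m_S\ge0.1\ {\rm TeV}),\qquad N_\gamma<10^{-1132}\quad(m_S\ge1\ {\rm TeV}). \tag{9}$$

These totals count photons in all directions, so beaming cannot make the line observable. The conclusion also does not depend on the benchmark: every pair with $C\ge10$ and $Cx\le1/70$ gives $N_\gamma<10^{-9}$ for $m_S\ge0.1$ TeV.

## 3. Escape of Antimatter from an Engine of Arbitrary Power

An unknown nonthermal mechanism might violate Eq. (4). Raising the production rate, however, also raises the annihilation rate near the source. For electron–positron outflows, this saturation is known from comparing annihilation and expansion times and from explicit wind models [13,14]. It is turned here into an inequality for arbitrary time-dependent flows, using the test-function method of semilinear differential equations [15,16].

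Let $J^\mu=\bar n\,u^\mu$ be the antibaryon number current summed over all clusters, where $\bar n$ is its proper density and $u^\mu$ its mean four-velocity. Scattering, fusion, and breakup conserve this current, so

$$\nabla_\mu J^\mu=Q-W,$$

where $Q$ and $W$ are the production and annihilation rates per unit four-volume. No limit is placed on $Q$ inside the engine. In a layer around it, the annihilation rate is assumed to satisfy

$$W\ge k\,\bar n\,(\bar n+n_0), \tag{10}$$

where $k>0$ is a rate coefficient and $n_0\ge0$ is a lower bound on the baryon excess.

In a gas, Eq. (10) follows from a condition on cross-sections. Two beams with proper densities $n_1$ and $n_2$ collide at the invariant rate $\sigma v\,n_1n_2\,u_1\!\cdot u_2$, where $v$ is their relative speed. Suppose that a collision between an anticluster $a$ and a cluster $b$ removes $\nu$ antibaryons on average, with $\sigma v\nu\ge kab$. Summing over species and velocities gives $W\ge kJ\cdot J_+\ge k\bar n\,n_+$, where $J_+$ is the baryon current and $n_+$ its proper density. Equation (10) then holds wherever $n_+\ge\bar n+n_0$. A pure pair outflow has $n_0=0$.

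The **escape bound** has two forms, both for a source containing no antimatter at $t=0$. In the first, production is confined to a region $\mathcal E$ inside a bounded region $\mathcal V$, each with a smooth boundary. Between the boundaries, Eq. (10) holds and the spatial part of the four-velocity obeys $|\mathbf u|\le U$. Let $N$ count the antibaryons that, by time $t$, have annihilated outside $\mathcal V$ or are present there. Then

$$N\le\frac{4\pi U^2}{k}\,{\rm Cap}\;t,\qquad{\rm Cap}=\frac1{4\pi}\int|\nabla\psi|^2\,d^3x, \tag{11}$$

where $\psi$ is harmonic between the boundaries, zero on $\mathcal E$, and one outside $\mathcal V$. Thus Cap is the capacitance of the two surfaces in Gaussian units.

In the second form, production is confined to $r\le R$ and $0\le t\le t_0$. Let $R_1=R+\ell$, and let $\Omega$ be the region $r<R_1$, $0<t<t_0+\ell$. Suppose that Eq. (10) and $u^t,u^r\le U$ hold in the part of $\Omega$ outside the production region. The number of antibaryons that annihilate outside $\Omega$ or survive indefinitely then obeys

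$$N\le\frac{4\pi U^2}{k\ell}\left[RR_1(t_0+\ell)+\frac{R_1^3}{3}\right]g(\tau),\qquad g(\tau)=\frac{\tau}{e^\tau-1},\qquad\tau=\frac{kn_0\ell}{U}, \tag{12}$$

where $\tau$ is the annihilation depth of the layer and $g(0)=1$.

Both forms follow from one identity. In the first case, let $\Omega=\mathcal V\times(0,t)$. Choose a nonnegative Lipschitz function $\varphi$ that vanishes in the production region and equals one outside $\Omega$. Then $\nabla_\mu(\varphi J^\mu)=J^\mu\partial_\mu\varphi-\varphi W$. Integrating from $t=0$ and discarding any antimatter left inside gives

$$N\le\int_\Omega\left(J^\mu\partial_\mu\varphi-\varphi W\right)d^4x. \tag{13}$$

For $\varphi=\psi^2$, completing the square bounds the integrand by

$$2U\bar n\,\psi|\nabla\psi|-k\bar n^2\psi^2\le\frac{U^2}{k}|\nabla\psi|^2,$$

which proves Eq. (11).

The coefficient is optimal for every shape. For $\delta>0$, consider the steady flow

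$$\mathbf J=\frac{U^2}{k}\,\frac{\nabla\psi}{\psi+\delta},\qquad\bar n=\frac{|\mathbf J|}{U}.$$

Since $\psi$ is harmonic, $\nabla\cdot\mathbf J=-k\bar n^2$, so Eq. (10) is saturated with $n_0=0$. The outward flux through the outer boundary is $4\pi U^2{\rm Cap}/[k(1+\delta)]$. It approaches the rate in Eq. (11) as $\delta\to0$, while the injection rate diverges.

For Eq. (12), set $\kappa=kn_0/U$ and let $s$ denote either $r$ or $t$. The corresponding interval $[s_0,s_1]$ is $[R,R_1]$ or $[t_0,t_0+\ell]$. On this interval define $\varphi_s=e^{-\kappa(s_1-s)}\psi_s^2$, where $\psi_s$ increases from 0 to 1. Extend $\varphi_s$ by 0 below the interval and by 1 above it. The derivative of the exponential cancels the $n_0$ term in Eq. (10), leaving

$$J^\mu\partial_\mu\varphi_s-\varphi_sW\le e^{-\kappa(s_1-s)}\left(2U\bar n\,\psi_s\psi_s'-k\bar n^2\psi_s^2\right)\le\frac{U^2}{k}\,e^{-\kappa(s_1-s)}\psi_s'^2.$$

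Now take $\varphi=\max(\varphi_r,\varphi_t)$. Almost everywhere, its value and gradient agree with those of one of the two functions. The integrand of Eq. (13) is therefore at most the sum of the two right sides. For any weight $w>0$, the choice $\psi'\propto1/w$ gives $\int w\psi'^2ds=(\int ds/w)^{-1}$. Consequently,

$$N\le\frac{4\pi U^2}{k}\left[\frac{t_0+\ell}{\int_R^{R_1}e^{\kappa(R_1-r)}r^{-2}\,dr}+\frac{R_1^3/3}{\int_0^\ell e^{\kappa s}\,ds}\right].$$

The second denominator equals $\ell/g(\tau)$. Both factors in the first integrand are nonincreasing, so Chebyshev's integral inequality bounds that integral below by $\ell/[RR_1g(\tau)]$. This proves Eq. (12). The same steps apply in any metric with $\sqrt{-\det g_{\mu\nu}}\le r^2\sin\vartheta$, which includes a static star.

A benchmark for $k$ follows from $\sigma v\nu\ge k_0\min(a,b)$, where $k_0=10^{-15}$ cm$^3$ s$^{-1}$ is the size of the low-energy nucleon–antinucleon coefficient [17]. For comparison, oppositely charged black spheres with contact distance $b_c$ have

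$$\sigma v=\pi b_c^2\left(v+\frac{v_c^2}{v}\right)\ge2\pi b_c^2v_c,\qquad v_c^2=\frac{4Z^2\alpha}{b_cm_S}.$$

The minimum is $4\times10^{-15}$ cm$^3$ s$^{-1}$ for $m_S=1$ TeV, $Z=17$, and $b_c=14$ fm. For clusters up to $A=10^3$, the benchmark gives $k=k_0/A=10^{-18}$ cm$^3$ s$^{-1}$. Incomplete annihilation at contact would lower $k$ in proportion. If $\Omega$ is opaque to line photons, the observable yield is $N_\gamma\le2N/A$.

## 4. HESS J1731-347 as a Test of the Phase-Transition Scenario

The low mass and small radius of the central object [18] motivate its interpretation as a quark star. The transition considered in Ref. [4] has $\mu_B\ge1.2$ GeV and a gap $\Delta_{\rm CFL}\le150$ MeV. The weak-coupling critical temperature $0.72\,\Delta_{\rm CFL}$ [19] then restricts it to $T\le110$ MeV. Equation (6) allows $x=2\times10^{-5}$ even for the extreme choices $\varepsilon=0$ and $\zeta_1=n$. Supernova ejecta satisfy Eq. (7) by a wide margin.

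For isotropic emission, the mean flux in any observation of length $\Delta t$ is at most $N_\gamma/(4\pi D^2\Delta t)$. At the distance $D=3.2$ kpc and for $\Delta t=100$ h, Eq. (9) gives

$$F_\gamma<10^{-77}\ {\rm ph\ cm^{-2}\ s^{-1}}\qquad(m_S\ge0.1\ {\rm TeV}). \tag{14}$$

By the same count, such antistrangelets annihilate or are released at a rate below $10^{-40}$ s$^{-1}$. Their total mass is below $10^{-82}M_\odot$, and their mean density within the 14 pc remnant is below $10^{-86}$ cm$^{-3}$. The corresponding limits on the annihilating population in Ref. [4] are $10^{-12}$ s$^{-1}$, $10^{-17}M_\odot$, and $3\times10^{-22}$ cm$^{-3}$.

The escape bound removes the thermal assumption for production in the core. Take a layer with $\ell=1$ m, $n_0=10^{38}$ cm$^{-3}$, and $U=2$. One further meter of matter above it hides the interior, since even 1 $\mu$b per baryon gives a photon optical depth of $10^{10}$.

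The benchmark $k$ would give $\tau\sim10^{11}$, but a gas estimate is uncertain at this density. Suppose only that $k=6\times10^{-27}$ cm$^3$ s$^{-1}$. This allows an antibaryon to survive for more than $10^{-12}$ s in nuclear matter, some ten orders of magnitude longer than a strong-interaction time. Then $\tau=10^3$, and Eq. (12) with $R_1\le11.3$ km and $t_0=1$ Myr gives $N<10^{-358}$. This holds for every core production rate, including the rates of up to $8\times10^{93}$ s$^{-1}$ considered in Ref. [4].

## 5. GW170817 as a Test of Production in Mergers

Published simulations of comparable binaries reach 70–100 MeV near nuclear saturation density, $2.7\times10^{14}$ g cm$^{-3}$, and the matter cools rapidly as it expands [20]. These conditions satisfy Eq. (7). At $D=40$ Mpc, the formation bound gives a 100-hour flux below $10^{-85}$ ph cm$^{-2}$ s$^{-1}$.

For an arbitrary mechanism, take $R=\ell=100$ km, $U=2$, $A=10^3$, and the benchmark $k$. The region $\Omega$ is taken to be opaque. Radiation at only 0.1 MeV ensures this, because it absorbs a TeV photon within about 5 cm through double pair production, whose cross-section is 6.5 $\mu$b [21]. For $t_0\gg R$, Eq. (12) becomes

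$$N_\gamma\lesssim1.8\times10^{45}\left(\frac{t_0}{1\ {\rm s}}\right)g(\tau),\qquad\tau\simeq100\left(\frac{\rho}{1\ {\rm g\ cm^{-3}}}\right), \tag{15}$$

where $\rho=m_Nn_0$ is the minimum density of excess matter.

An engine lasting 2 s gives a 100-hour flux below $6\times10^{-14}g(\tau)$ ph cm$^{-2}$ s$^{-1}$. If the excess matter is everywhere as dense as water, this falls below $10^{-54}$ ph cm$^{-2}$ s$^{-1}$. A detectable line would therefore need both a nonthermal mechanism and an almost baryon-free channel.

## 6. Limiting Jet Production through GRB 250702B

The predicted flux from GRB 250702B is $10^{-13}$–$10^{-11}$ ph cm$^{-2}$ s$^{-1}$ for $A\sim10^3$ [4]. A thermal engine of radius 100 km has $T<2$ MeV even at a luminosity of $10^{52}$ erg s$^{-1}$, so Eq. (7) holds for any realistic baryon loading. The redshift $z=1.036$ corresponds to a comoving distance of about 3.4 Gpc. Over the observed 25000 s, Eq. (9) gives a mean flux below $10^{-88}$ ph cm$^{-2}$ s$^{-1}$.

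Because a jet may carry few baryons, the case $n_0=0$ of the escape bound is relevant. Equation (15) with $t_0=12500$ s gives a mean isotropic flux below $7\times10^{-13}$ ph cm$^{-2}$ s$^{-1}$ before absorption. A line emitted near 1 TeV arrives near 0.5 TeV, where the optical depth of the extragalactic background light exceeds 6 [22]. The observable flux is then below $2\times10^{-15}$ ph cm$^{-2}$ s$^{-1}$, even with unlimited production and no excess baryons.

This last figure scales as $U^2R/k$ and increases with beaming. A beamed, baryon-free jet fed by a nonthermal mechanism is therefore not excluded.

## 7. Remaining Challenges and Opportunities for Strangelet Searches

Table 1 collects the results. The formation bound needs no information about the geometry of the source, while the escape bound needs none about temperature or fusion rates.

**Table 1.** Line fluxes in ph cm$^{-2}$ s$^{-1}$. The ceilings assume isotropic emission and the inputs of Sections 2–6. They are averaged over 100 h for the first two sources and over 25000 s for the third.

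| Source | Prediction of Ref. [4] | Thermal production, $m_S\ge0.1$ TeV | Any mechanism in the engine, $A=10^3$ |
|---|---|---|---|
| HESS J1731-347 | $10^{-13}$ | $<10^{-77}$ | $<10^{-400}$ |
| GW170817 | $10^{-25}$–$10^{-23}$ | $<10^{-85}$ | $<6\times10^{-14}\,g(\tau)$ |
| GRB 250702B | $10^{-13}$–$10^{-11}$ | $<10^{-88}$ | $<2\times10^{-15}\,g(\tau)$ |

The bounds do not cover primordial antimatter, baryon number violation, or nonthermal production in dilute gas outside the engine. For the last case, an energy estimate is available. A proton striking a proton at rest needs at least $2m_S^2/m_N\simeq2$ PeV to create a 1 TeV pair. A budget of $10^{51}$ erg, far above the fitted proton energy of $4\times10^{48}$ erg in HESS J1731-347 [5], supplies at most $3\times10^{47}$ such protons.

If each of these protons yields $y$ antistrangelets, the flux averaged over 2 kyr is below $10^{-8}y$ ph cm$^{-2}$ s$^{-1}$. A steady signal at the CTA threshold would need $y\gtrsim10^{-5}$ for $A\sim10^3$. For comparison, the measured yield of antihelium-3 in LHC proton collisions is about $10^{-7}$ per unit rapidity [23]. This strongly disfavors the channel, although it is not a proof of exclusion.

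The line rate is proportional to the product of the strangelet and antistrangelet densities. Since the second factor is negligible, a null line search places no limit on ordinary strangelets. Their abundance must be tested by other means, such as direct searches, merger ejecta [7], or de-excitation photons [24].

## 8. Summary and Outlook

Two inequalities limit the antimatter available for a strangelet annihilation line. Equation (3) shows that exponential suppression in antibaryon number persists out of equilibrium and under many-body coalescence, with a base that is optimal to within $7/4$. Equations (11) and (12) limit the output of an engine regardless of its power, and the first is optimal for every shape.

Under the stated rate conditions, thermal production yields fewer than $10^{-27}$ line photons from any of the three sources. Production in the core of HESS J1731-347 is unobservable whatever its mechanism. A CTA line from this remnant could therefore not be attributed to the 2SC-to-CFL transition, and the absence of a line would not count against stable SQM. Neither derivation depends on strangeness, so both can also be applied to antinuclei from compact sources.
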